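\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{nullthm}{Nullity Theorem}
\newtheorem*{degthm}{Degeneracy Theorem}
\newtheorem*{nonrigthm}{Nonrigidity Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
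\newcommand{\hJ}{\widehat{\mathcal{J}}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{{\star}}

\begin{document}

\title[Coplanar CMC surfaces can be degenerate]
{Coplanar CMC Surfaces of Positive Genus Can Be Degenerate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gro{\ss}e-Brauckmann, Korevaar, Kusner, Ratzkin and Sullivan proved that
an Alexandrov-embedded constant mean curvature surface with genus zero and
coplanar ends has no square-integrable Jacobi fields. We show that in
genus~$g$ these fields form a space of dimension at most~$3g$, and that for
every $g\ge1$ there is a coplanar surface on which this space is nonzero.
This answers in the negative the question whether all Alexandrov-embedded
surfaces are nondegenerate. We also show that the moduli space can have
singular points, and that for each number $k\ge3$ of ends the asymptotes
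can fail to determine the surface, even locally.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\R^3$ be a complete, Alexandrov-embedded surface of finite
topology with constant mean curvature $H\equiv1$ (a \emph{CMC surface}).
By a theorem of Korevaar, Kusner and Solomon~\cite{KKS}, every end of~$M$
converges exponentially to one of Delaunay's unduloids~\cite{D}.
Recording these limits gives the \emph{asymptotes map}
$$\A\colon\hM_{g,k}\to\U^k$$
from the premoduli space of CMC surfaces with genus~$g$ and $k$ ends to
$k$-tuples of unduloids. How much of~$M$ can be recovered from~$\A(M)$?

To first order this is a question about the Jacobi equation
$$\LL u:=\Delta u+|A|^2u=0.$$
We call the dimension of its space of $L^2$ solutions the \emph{nullity}
of~$M$, and say $M$ is \emph{nondegenerate} if the nullity is zero.
Near a nondegenerate surface, $\hM_{g,k}$ is a manifold and $\A$ is an
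embedding~\cite{KMP,Ku}. Nondegeneracy is also the usual hypothesis in
gluing theorems~\cite{MP,MPP,R}.

The strongest general result concerns \emph{coplanar} surfaces, those whose
asymptotic axes lie in one plane. Building on~\cite{KKR},
Gro{\ss}e-Brauckmann, Korevaar, Kusner, Ratzkin and Sullivan~\cite{GKKRS}
proved that all coplanar surfaces of genus zero are nondegenerate.
They suggested that their methods might extend to higher genus. They also
asked whether every CMC surface is nondegenerate, and whether $\A$ is always
an embedding. To our knowledge no degenerate noncompact example has been
found; the known bifurcations from nodoids~\cite{MP2} are not
Alexandrov-embedded.

Our first result extends their theorem, which is the case $g=0$, to every
genus. Here $\nu$ is the unit normal.

\begin{nullthm}
On a coplanar CMC surface of genus~$g$, an $L^2$ Jacobi field~$u$ is
determined by the periods of the closed form $\nu\,\st du-u\,\st d\nu$.
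The nullity is at most~$3g$.
\end{nullthm}

Our principal result is that genus zero is the only genus in which the
nullity always vanishes.

\begin{degthm}
For every $g\ge1$ there is a degenerate coplanar CMC surface of genus~$g$.
For $g=1$ and $g=2$ there is one with eight ends.
\end{degthm}

The example of genus one is a singular point of $\hM_{1,8}$
(Corollary~\ref{cor:sing}). A second family of examples covers every number
of ends except $k=2$, where the only surfaces are the unduloids, and answers
the question about~$\A$.

\begin{nonrigthm}
For every $k\ge3$ there is a degenerate coplanar surface
$M\in\hM_{2k+1,k}$ such that $\A$ is not injective on any neighborhood
of~$M$.
\end{nonrigthm}

The Nullity Theorem follows the plan of Cos\'in and Ros~\cite{CR} and
of~\cite{KKR,GKKRS}: conjugation turns an even Jacobi field into an odd one,
and odd fields are easy to control. (Espinar and P\'erez~\cite{EP} have
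recently studied other conjugations of Jacobi fields.) We conjugate by
integrating the form above and taking the normal part. This needs neither
the cousin surface nor a dimension count, and it is not restricted to genus
zero.

The degenerate surfaces are made by joining triunduloids (CMC surfaces with
genus zero and three ends) by long tubes, along a planar graph in
equilibrium. Such graphs were introduced by Kapouleas~\cite{Kap}, and
end-to-end gluing is due to Ratzkin~\cite{R}; see also~\cite{JP}.
Theorem~\ref{thm:glue} is a version of this construction which does not
assume that the period problem is transverse, and which identifies the
nullity with the corank of that problem.

The loss of transversality comes from the classification of
triunduloids~\cite{GKS}. The map from a triunduloid to its three forces has
a fold. In Section~\ref{sec:networks} we place some vertices on this fold
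in such a way that the limiting period problem has a Morse singularity.
A reflection symmetry then forces the singularity to persist for the actual
surfaces.

Three questions are left open. We do not decide whether a noncoplanar
surface of genus zero can be degenerate, nor whether the bound $3g$ is
sharp. Our examples are Alexandrov-embedded, which is the class considered
in~\cite{GKKRS}, but we do not claim that they are embedded.

\section{Background}

\subsection{CMC surfaces and their Jacobi fields}
Let $\Sigma$ be a closed surface $\overline\Sigma$ of genus~$g$ with $k$
labeled punctures. A proper immersion of~$\Sigma$ is
\emph{Alexandrov-embedded} if its ends are embedded and it extends to a
proper immersion of a three-manifold bounded by~$\Sigma$, into which the
mean curvature normal~$\nu$ points. The space $\hM_{g,k}$ consists of such
immersions with $H\equiv1$, up to reparametrizations preserving the labels.

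We place coplanar surfaces so that their axes lie in the plane $\R^2$
spanned by $\bi$ and~$\bj$, and write $\bk$ for the vertical unit vector.
By~\cite{KKS}, such a surface is invariant under the reflection~$\sigma$
in~$\R^2$, and its upper half~$M^+$ is a graph over an immersed domain.
The Jacobi field $\nu_3=\langle\nu,\bk\rangle$ is negative in the interior
of~$M^+$ and zero on its boundary. \emph{Even} and \emph{odd} functions are
those preserved and reversed by~$\sigma$.

A Jacobi field is \emph{tempered} if it grows subexponentially. We write
$\hJ'(M)$ for the even tempered Jacobi fields and $\hJ'_0(M)$ for those
in~$L^2$. Let $t$ be an axial coordinate on the ends, and let $\C^j_\delta$
be the space of functions whose $C^{j,1/2}$ norms on unit bands are
$O(e^{-\delta t})$. Let $\W$ be spanned by cutoffs of the six tempered
Jacobi fields of each asymptote. We use the following results
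of~\cite{KMP,Ku}; see \cite[\S4]{GKKRS} for~(b), and \cite{MP,MPP} for the
theory in H\"older spaces.

\begin{proposition}\label{prop:known}
Let $M\in\hM_{g,k}$.
\begin{enumerate}[\rm(a)]
\item Every $L^2$ Jacobi field decays exponentially, with its derivatives.
\item If $M$ is coplanar, then $\dim\hJ'(M)=2k+\dim\hJ'_0(M)$.
\item If $M$ is nondegenerate, then $\A$ is injective near~$M$, and
$\LL\colon\W\oplus\C^2_\delta\to\C^0_\delta$ is onto for small $\delta>0$.
\qed
\end{enumerate}
\end{proposition}

\subsection{Unduloids and forces}
An unduloid that is not a cylinder has neck radius $x\in(0,\frac12)$ and
\emph{force} $f=x(1-x)\in(0,\frac14)$; we drop the usual factor~$2\pi$.
Its period is the perimeter of Delaunay's rolling ellipse,
$$\Lambda(f)=\int_0^{2\pi}
\sqrt{\tfrac14\cos^2\varphi+f\sin^2\varphi}\;d\varphi .$$
This formula shows that $\Lambda$ is analytic for $f>0$, that $\Lambda'>0$,
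and that $\Lambda'(cf)\le\max(1,c^{-1/2})\Lambda'(f)$. It also gives
\begin{equation}\label{eq:Lambda}
\Lambda\to2,\qquad \Lambda'\to\infty,\qquad f\Lambda'\to0
\qquad\text{as } f\to0 .
\end{equation}

For $F\in\R^2$ with $0<|F|<\frac14$ put $\ell(F)=\Lambda(|F|)F/|F|$.
The derivative $d\ell$ is symmetric and positive definite, with eigenvalues
$\Lambda'$ and $\Lambda/|F|$. The unduloid with force vector~$F$ and a neck
centered at $y\in\R^2$ is
$$X_{y,F}(t,\varphi)=y+t\,\ell(F)+r_F(t)\,\mathbf n,\qquad
\mathbf n=\cos\varphi\;\bk\times\frac{F}{|F|}+\sin\varphi\;\bk,$$
where $r_F$ is even and has period one. For any integer~$n$ we have
\begin{equation}\label{eq:flip}
X_{y+n\ell(F),-F}(n-t,\pi-\varphi)=X_{y,F}(t,\varphi).
\end{equation}
Let $N_F(w)$ denote $H-1$ for the radial graph $X_{y,F}+w\mathbf n$.
This operator is smooth in $F$ and~$w$, satisfies $N_F(0)=0$, and commutes
with the change of coordinates in~\eqref{eq:flip}.

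If the ends of a coplanar surface have data $(y_i,F_i)$, with $F_i$ pointing
outward, the balancing formula~\cite{KKS} gives $\sum F_i=0$ and
$\sum y_i\times F_i=0$.

\subsection{Triunduloids and the fold}
Every triunduloid is coplanar~\cite{KKS}. Up to isometry, triunduloids with
labeled ends correspond bijectively to triples of distinct points on the
unit sphere up to rotation, and the three distances between the points are
$2\pi x_1,2\pi x_2,2\pi x_3$, where the $x_i$ are the neck radii~\cite{GKS}.
By~\cite{GKKRS}, triunduloids are nondegenerate and this correspondence is a
diffeomorphism.

Let $\T$ be the four-manifold of triunduloids with axes in~$\R^2$ and no
cylindrical end, modulo translation. For $0\le x<x'\le\frac12$ define
$$\beta(x,x')=2\arcsin\frac{x'-x}{\sqrt{x'(1-x)}} .$$
This formula is smooth in a neighborhood of that range, and differentiating
it gives
\begin{equation}\label{eq:beta}
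\p_x\beta<0,\qquad \p_{x'}\beta\ge1/\sqrt{x'} .
\end{equation}

\begin{lemma}\label{lem:fold}
Let $F_1,F_2,F_3\in\R^2$ be pairwise nonparallel force vectors with sum
zero and neck radii~$x_i$. Let $\alpha$ be the angle between $-F_1$
and~$F_2$.
\begin{enumerate}[\rm(a)]
\item Suppose the $x_i$ satisfy the strict triangle inequalities and
$\sum x_i<1$. Then there is a triunduloid with these forces, and near it
the forces are coordinates on~$\T$. If a reflection of~$\R^2$ permutes the
forces, it preserves the triunduloid.
\item Suppose $x_1<x_2$ and $\alpha=\beta(x_1,x_2)$. Then there is a
triunduloid with these forces. Near it there is a function~$s$ which,
together with the forces, identifies $\T$ with the hypersurface
$$\alpha=\beta(x_1,x_2)+s^2 .$$
\end{enumerate}
\end{lemma}

We call a triunduloid as in~(a) \emph{regular}, and say that one as in~(b)
lies \emph{on the fold}.

\begin{proof}
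Up to isometries of~$\R^2$, the forces are determined by the~$x_i$, and so
by the distances between the three points.

In case~(a) the points are not collinear. The distances are then local
coordinates, and exactly two triples have the given distances. For the last
claim, fix a mirror line and the direction of the force along it. The
regular triunduloids with mirror-symmetric forces form a double cover of a
connected set of force triples, and the reflection acts as a deck
transformation. It fixes the dihedrally symmetric triunduloids with small
necks constructed in~\cite{G}. Hence it is the identity.

For~(b), write $f_i=|F_i|$. The law of cosines gives
$$4f_1f_2\sin^2(\alpha/2)=f_3^2-(f_2-f_1)^2,$$
so $\alpha$ increases with~$x_3$, with positive derivative. When
$x_3=x_2-x_1$, the right side equals $4(x_2-x_1)^2x_1(1-x_2)$, which means
$\alpha=\beta(x_1,x_2)$. As coordinates on triples, use $x_1$, $x_2$ and the
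signed angle~$\vartheta$ between the corresponding sides. By the spherical
law of cosines, $x_3$ is an even function of~$\vartheta$ with a
nondegenerate minimum $x_2-x_1$ at $\vartheta=0$. Thus
$\alpha-\beta(x_1,x_2)=s^2$ for a smooth coordinate~$s$
replacing~$\vartheta$.
\end{proof}

\section{Conjugate Jacobi fields in any genus}

In this section $M$ is a coplanar CMC surface of any genus. The first lemma
is due to Korevaar, Kusner and Ratzkin~\cite{KKR}. We give a standard cutoff
proof to make clear that the genus plays no role.

\begin{lemma}\label{lem:odd}
Every bounded odd Jacobi field is a multiple of~$\nu_3$. In particular, all
$L^2$ Jacobi fields are even.
\end{lemma}
\begin{proof}
Let $u$ be such a field. By the Hopf lemma, $\nu_3$ has nonzero conormal
derivative along~$\p M^+$, so $h=u/\nu_3$ is smooth on~$M^+$. It satisfies
$\operatorname{div}(\nu_3^2\nabla h)=0$. Testing against $\eta^2h$, for
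compactly supported~$\eta$, gives
$$\int_{M^+}\eta^2\nu_3^2|\nabla h|^2\le4\int_{M^+}u^2|\nabla\eta|^2 .$$
If $\eta$ falls linearly from $1$ to~$0$ over $R\le t\le2R$ on each end, the
right side is $O(1/R)$. So $h$ is constant. Finally, $\nu_3$ does not decay.
\end{proof}

For a Jacobi field~$u$, consider the $\R^3$-valued form
$$\omega_u=\nu\,\st du-u\,\st d\nu .$$
It is closed because $\LL u=0$ and $\LL\nu=0$. Its periods are the
Gauss--Green pairings~\cite{KMP} of~$u$ with the translations.

\begin{lemma}\label{lem:conj}
If $\omega_u=d\Omega$, then $u^*=\langle\Omega,\nu\rangle$ is a Jacobi
field. If $u^*=0$, then $u^2+|\Omega|^2$ is constant.
\end{lemma}
\begin{proof}
In conformal coordinates $(x,y)$ we have $\Omega_x=u\nu_y-u_y\nu$ and
$\Omega_y=u_x\nu-u\nu_x$. Hence
$\Omega_{xx}+\Omega_{yy}=2(u_x\nu_y-u_y\nu_x)$ is orthogonal to~$\nu$, and
$\langle\Omega_x,\nu_x\rangle+\langle\Omega_y,\nu_y\rangle=0$. It follows
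that $\Delta u^*=\langle\Omega,\Delta\nu\rangle=-|A|^2u^*$.

If $u^*=0$, then
$\langle\Omega,d\nu\rangle=-\langle d\Omega,\nu\rangle=-\st du$. So
$\langle\Omega,d\Omega\rangle=-u\,\st\langle\Omega,d\nu\rangle=-u\,du$.
\end{proof}

\begin{proposition}\label{prop:inj}
If $u$ is an $L^2$ Jacobi field and $\omega_u$ is exact, then $u=0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:odd}, $u$ is even. Since $\sigma$ reverses the orientation
of~$\Sigma$ and $\nu\circ\sigma=\sigma\nu$, we have
\begin{equation}\label{eq:parity}
\sigma^*\omega_u=-\sigma\,\omega_u .
\end{equation}
By averaging, choose a primitive with $\Omega\circ\sigma=-\sigma\Omega$.
As $\omega_u$ decays exponentially, $\Omega$ has a limit at each end, and by
the symmetry this limit is vertical.

The field $u^*$ is bounded and odd, so it equals $c\nu_3$. Subtracting
$c\bk$ from~$\Omega$, we get $u^*=0$, and the limits are still vertical.
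Since $\nu_3$ does not tend to zero on any end, the limits vanish. By
Lemma~\ref{lem:conj}, $u^2+|\Omega|^2$ is constant, and hence zero.
\end{proof}

\section{Gluing triunduloids along a network}\label{sec:glue}

\subsection{Networks}
Let $\Gamma$ be a connected trivalent graph with $V$ vertices, $E$ bounded
\emph{edges} and $k$ unbounded \emph{rays}. Then $3V=2E+k$, and the genus
of~$\Gamma$ is $g=E-V+1$. Give each edge a weight $\mu_e>0$.

A \emph{configuration} $z\in(\R^2\times\T)^V$ assigns to each vertex a
position~$c_v$ and a triunduloid~$T_v$, whose ends are labeled by the edges
and rays at~$v$. We write $F_{v,e}$ for its forces. Define a map $\G_\infty$
to~$\R^{4E}$ whose component at the edge $e=vv'$ is
$$\Big(F_{v,e}+F_{v',e},\;\;
c_{v'}-c_v-\tfrac12\mu_e\big(\ell(F_{v,e})-\ell(F_{v',e})\big)\Big).$$

\begin{definition}
A \emph{network} is a zero of~$\G_\infty$.
\end{definition}

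In a network, each edge is parallel to its force and has length
$L_e=\mu_e\Lambda(f_e)$. If a finite group $G<\mathsf{O}(2)$ acts on the
weighted graph, then it acts on configurations and on~$\R^{4E}$, and
$\G_\infty$ is equivariant.

\begin{theorem}\label{thm:glue}
Near a $G$-invariant network there are, for all large~$m$, smooth
equivariant maps $\G_m$ which converge in~$C^2$ to~$\G_\infty$ and depend on
the positions only through their differences. Each zero~$z$ of~$\G_m$
determines, continuously and equivariantly, a coplanar surface
$M_z\in\hM_{g,k}$ with the following properties.
\begin{enumerate}[\rm(a)]
\item The forces of its ends are the values at~$z$ of smooth equivariant
functions, which converge in~$C^2$ to the forces on the rays.
\item The first variation of~$M_z$ is an isomorphism from $\ker d\G_m(z)$
to $\hJ'(M_z)$. The nullity of~$M_z$ equals the corank of $d\G_m(z)$.
\item The map $z\mapsto M_z$ is locally injective.
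\end{enumerate}
\end{theorem}

The proof fills the rest of this section. We share the gluing error between
the two pieces adjacent to each tube, a device familiar from gauge
theory~\cite{DK}, so that the function spaces do not depend on~$m$. All
choices at a vertex are made invariant under its stabilizer and then
transported by~$G$. All functions are even.

\subsection{The pieces}
Fix a vertex~$v$, and mark a neck far out on each end of its triunduloid.
For $a=(y_e,F_e)_{e\ni v}$ near the asymptotic data of these marked ends,
choose by cutoffs an immersion~$X_a$ of the thrice-punctured
sphere~$\Sigma_v$ and a transverse field~$Z_a$. They depend smoothly on~$a$,
and equal $X_{y_e,F_e}$ and~$\mathbf n$ on the ends $\{t\ge0\}$. We arrange
that the given triunduloid is $X_{a^0}+w^0Z_{a^0}$, with $w^0$ small and
exponentially decaying. The compact complement of the ends is the
\emph{core}. To remove translations we require $\sum y_e=0$.

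Let $\HH_v(a,w)$ be $H-1$ for the immersion $X_a+wZ_a$. On an end it equals
$N_{F_e}(w)$. So for small~$\delta$ it is a smooth map, from pairs $(a,w)$
with $w\in\C^2_\delta$, into~$\C^0_\delta$. No end is cylindrical, so the
variations of~$a$ and the translations account for the even part of~$\W$.
Triunduloids are nondegenerate, and Proposition~\ref{prop:known} shows that
$d\HH_v(a^0,w^0)$ is onto. Its kernel is the tangent space of~$\T$.

Thus $\HH_v^{-1}(0)$ is an open piece of~$\T$. Choose a smooth invariant
retraction~$\pi_v$ onto it. Then $(\pi_v,\HH_v)$ is a local diffeomorphism
to $\T\times\C^0_\delta$.

\subsection{The tubes}
Let $e=vv'$ be an edge, and put $m_e=\lfloor m\mu_e\rfloor$. On $[0,m_e]$ let
a bar denote the substitution $(t,\varphi)\mapsto(m_e-t,\pi-\varphi)$.
Choose cutoffs $\chi(t)$ and $\psi(t)$, with derivatives bounded
independently of~$m$, such that
\begin{itemize}
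\item $\chi=1$ for $t\le m_e-2$ and $\chi=0$ for $t\ge m_e-1$;
\item $\psi+\bar\psi=1$, and $\psi=0$ for $t\ge m_e/2+1$.
\end{itemize}
With $F=F_{v,e}$, set
$$\hat w=\chi w_v+\bar\chi\,\bar w_{v'},\qquad
B=N_F(\hat w)-\chi N_F(w_v)-\bar\chi N_F(\bar w_{v'}),\qquad
\E_{v,e}=\psi B .$$
Since $B=0$ for $t\le1$, the function $\E_{v,e}$ extends by zero
to~$\Sigma_v$.

On the support of~$\psi$ we have $\chi=1$. There $B$ vanishes when
$w_{v'}=0$, and for $t\ge2$ it also vanishes when $w_v=0$. On a unit band,
$w_v=O(e^{-\delta t})$ and $\bar w_{v'}=O(e^{-\delta(m_e-t)})$. Hence $B$,
and its first two derivatives with respect to $(F,w_v,w_{v'})$, are
$O(e^{-\delta m_e})$ on each such band. So $\E_{v,e}$ is
$O(e^{-\delta m_e/2})$ in~$C^2$, as a map into~$\C^0_\delta$.

By the inverse function theorem, for large~$m$ the system
\begin{equation}\label{eq:system}
\pi_v(a_v,w_v)=T_v,\qquad
\HH_v(a_v,w_v)+\sum_{e\ni v}\E_{v,e}=0\qquad\text{for all }v
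\end{equation}
has a unique nearby solution, for all $(T_v)$ in a fixed neighborhood. The
solution is smooth in~$(T_v)$. It is $C^2$-close, exponentially in~$m$, to
the solution without the terms~$\E_{v,e}$.

Using the data $(y_{v,e},F_{v,e})$ of this solution, define the component
of~$\G_m$ at~$e$ to be
$$\Big(F_{v,e}+F_{v',e},\;\;
c_{v'}-c_v+\frac{y_{v',e}-y_{v,e}}{m}
-\frac{m_e}{2m}\big(\ell(F_{v,e})-\ell(F_{v',e})\big)\Big).$$
Then $\G_m\to\G_\infty$ in~$C^2$.

Now suppose $\G_m(z)=0$, and translate the piece at~$v$ by~$mc_v$.
By~\eqref{eq:flip}, the unduloids on the two sides of~$e$ coincide, and their
coordinates differ by the bar substitution. Join the two cores by the radial
graph of~$\hat w$ over $[0,m_e]$. The function~$B$ is the same from either
side, so \eqref{eq:system} gives
$$N_F(\hat w)=B-\chi\psi B-\bar\chi\bar\psi B=0 .$$
Keeping the ends that belong to rays, we get a complete immersed surface
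$M_z$ with $H\equiv1$.

Each core, capped by three planar disks, bounds an immersed ball, being a
small perturbation of a truncated triunduloid. The tubes and ends are radial
graphs, so they bound embedded solid tubes. These solids fit together along
the disks. Therefore $M_z$ is Alexandrov-embedded, with genus~$g$ and $k$
coplanar ends. This proves the theorem apart from (b) and~(c).

\subsection{Jacobi fields of the glued surface}
Let $z(\tau)$ be a curve through~$z$ with $\G_m(z(\tau))=O(\tau^2)$. The
pieces then have $H=1+O(\tau^2)$, and they match up to $O(\tau^2)$. So
$\dot z\in\ker d\G_m(z)$ gives an even Jacobi field on~$M_z$, which grows at
most linearly.

On the core of~$v$, compare this field with the Jacobi field of~$T_v$
generated by $(m\dot c_v,\dot T_v)$. The difference is an exponentially
small multiple of
$$\|\dot z\|=\max_{v'}\big(m|\dot c_{v'}|+|\dot T_{v'}|\big).$$
By unique continuation and finite dimensionality, the norm of the latter
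field on the core is at least a fixed multiple of $m|\dot c_v|+|\dot T_v|$.
Taking~$v$ where the maximum is attained shows that
$\ker d\G_m(z)\to\hJ'(M_z)$ is injective.

If $r$ is the corank of $d\G_m(z)$, its kernel has dimension
$6V-4E+r=2k+r$. By Proposition~\ref{prop:known}(b) and Lemma~\ref{lem:odd},
part~(b) will follow once we show that $\dim\hJ'_0(M_z)\le r$.

Let $h$ be an even, compactly supported smooth function on~$M_z$. Use $\psi$
and~$\bar\psi$ to write $h=\sum h_v$, with $h_v$ defined on~$\Sigma_v$. Solve
\eqref{eq:system} with $\tau h_v$ in place of~$0$. This changes the value
of~$\G_m$, to first order in~$\tau$, by a vector depending linearly on~$h$.
For $h$ in a subspace of codimension at most~$r$, we can cancel this vector
by varying~$z$. We then get a variation of~$M_z$ with $\dot H=h$, that is, a
function~$\phi$ of at most linear growth with $\LL\phi=2h$. By Green's
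formula, $\int uh=0$ for all $u\in\hJ'_0(M_z)$. Hence
$\dim\hJ'_0(M_z)\le r$.

For~(c), write the cores of configurations near~$z$ as normal graphs
over~$M_z$. The estimate above shows that the graph functions give an
immersion of a neighborhood of~$z$, so they determine the configuration
locally. If two nearby zeros gave the same element of~$\hM_{g,k}$, their
surfaces would share the first end. By analytic continuation their graph
functions would then agree, so the zeros are equal. \qed

\section{Singular networks}\label{sec:networks}

\subsection{Odd saddles}
A singular zero of a map can usually be removed by a small perturbation.
We need a kind that cannot. Let $\G$ be a smooth map from a manifold to a
vector space, equivariant under involutions of both (linear on the target),
which we denote by~$\iota$.

\begin{definition}
An $\iota$-fixed zero~$z$ of~$\G$ is an \emph{odd saddle} if the cokernel of
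$d\G(z)$ is a line on which $\iota=-1$, and the Hessian of~$\G$, as a
cokernel-valued quadratic form on $\ker d\G(z)\ne0$, is nondegenerate.
\end{definition}

This property is unchanged if we solve an invariant subsystem of maximal
rank and substitute into the remaining equations.

\begin{lemma}\label{lem:saddle}
Let $z$ be an odd saddle of~$\G$, and let $\G_m\to\G$ in~$C^2$, with $\G_m$
smooth and equivariant. For large~$m$, the map $\G_m$ has an odd
saddle~$z_m$ near~$z$. Moreover:
\begin{enumerate}[\rm(a)]
\item $d\G_m$ is onto at all other zeros near~$z_m$;
\item the tangent vectors of curves of zeros through~$z_m$ span
$\ker d\G_m(z_m)$;
\item $z_m$ is a limit of zeros that are not fixed by~$\iota$.
\end{enumerate}
\end{lemma}
\begin{proof}
Split the target invariantly into the image of $d\G(z)$ and a line, and
write $\G_m=(\K_m,\Pi_m)$. On the manifold $\K_m^{-1}(0)$, the
function~$\Pi_m$ has a unique critical point~$z_m$ near~$z$, and it is
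nondegenerate. This gives~(a). By uniqueness $\iota z_m=z_m$, and since
$\Pi_m\circ\iota=-\Pi_m$, we have $\Pi_m(z_m)=0$.

The Hessian vanishes on both eigenspaces of~$\iota$, so both are nonzero.
By the Morse lemma, every null vector is tangent to a curve of zeros. This
gives (b) and~(c).
\end{proof}

\subsection{Octagons}
Let $\Gamma_1$ be an octagon with a ray at each vertex, symmetric in both
coordinate axes. Give its left and right edges weight~$2\mu_0$, its four
slanted edges weight~$\mu_1$, and its top and bottom edges weight~$2\mu_2$.
Form $\Gamma_2$ by splitting the top and bottom edges into halves of
weight~$\mu_2$, and joining the two new vertices by a chord of
weight~$\mu_3$. Then $\Gamma_g$ has genus~$g$ and eight rays.

Let $\kappa$ be the left--right reflection and $\iota$ the top--bottom one.
Write $\G_m^\kappa$ for the restriction of~$\G_m$ to $\kappa$-invariant
configurations with $\sum c_v=0$, as a map to the $\kappa$-invariant part
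of~$\R^{4E}$.

\begin{proposition}\label{prop:octagon}
For $g=1,2$ there are weights on~$\Gamma_g$ for which $\G_\infty^\kappa$ has
an odd saddle.
\end{proposition}
\begin{proof}
Consider the path from the top of the graph clockwise to the midpoint of
the right edge. Its three segments will have neck radii $x_2>x_1>x_0$ and
lengths $L_j=\mu_j\Lambda_j$, where $f_j=x_j(1-x_j)$ and
$\Lambda_j=\Lambda(f_j)$. Its two corners will lie near the fold, so by
Lemma~\ref{lem:fold}(b) it turns clockwise through the angles
$$\alpha_j=\beta_j+s_j^2,\qquad \beta_j=\beta(x_{j-1},x_j),\qquad j=1,2 .$$
Let $q$ be the force on the chord, with $q=0$ if $g=1$. The path starts to
the right, rising at the angle $\eps=\arcsin(q/2f_2)$. It ends in the
direction $-\alpha$ and has displacement $(h,-b)$, where
\begin{align*}
\alpha&=\alpha_1+\alpha_2-\eps,\\
h&=L_2\cos\eps+L_1\cos(\alpha_2-\eps)+L_0\cos\alpha,\\
b&=-L_2\sin\eps+L_1\sin(\alpha_2-\eps)+L_0\sin\alpha .
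\end{align*}
These are functions of $x_0$, $q$ and $p=(x_1,x_2,s_1,s_2)$.

The path from the bottom is described in the same way. It has the same
$x_0$ and~$q$, but its own~$p$. We mark the two paths by~$\pm$. After
eliminating positions, directions and repeated neck radii, the equations
$\G_\infty^\kappa=0$ become
$$\alpha^++\alpha^-=\pi,\qquad b^++b^-=\mu_3\Lambda(q),\qquad h^+-h^-=0 .$$
The middle equation, and the unknown~$q$, are absent if $g=1$. The
involution~$\iota$ exchanges $p^+$ and~$p^-$.

Suppose the first two equations can be solved for $(x_0,q)$, and put
$p^\pm=p\pm\eta$. Then $h^+-h^-$ is odd in~$\eta$, and equals
$2\,\p_ph\cdot\eta+O(|\eta|^3)$. So we have an odd saddle provided that
\begin{equation}\label{eq:crit}
\p_ph=0,\qquad\alpha=\pi/2,\qquad 2b=\mu_3\Lambda(q)
\end{equation}
has a solution $(p,x_0,q)$ with invertible Jacobian.

\smallskip\emph{Genus one.}
We can solve for~$x_0$ because $\p_x\beta<0$. Take $s_1=s_2=0$. Since
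$\p h/\p s_j=2s_j\,\p h/\p\alpha_j$, the two equations $\p h/\p s_j=0$ hold.
They split off a diagonal block of the Jacobian, with nonzero entries
$-2L_0$ and $-2(L_0+L_1\sin\beta_2)$.

Write $\p_j=\p/\p x_j$. On the surface $\beta_1+\beta_2=\pi/2$, which has
coordinates $(x_1,x_2)$, the equations $\p_1h=\p_2h=0$ read
\begin{align*}
\frac{\mu_1}{\mu_0}=R_1&:=
\frac{\Lambda_0\,\p_1(\beta_1+\beta_2)}{\p_1(\Lambda_1\cos\beta_2)},\\
\frac{\mu_0}{\mu_2}=R_2&:=
\frac{(1-2x_2)\,\Lambda'(f_2)}
{(R_1\Lambda_1\sin\beta_2+\Lambda_0)\,\p_2\beta_2}.
\end{align*}
The denominator of~$R_1$ is positive by~\eqref{eq:beta}. We are free to
choose the weights. So it suffices to find a point where $R_1$ and~$R_2$ are
positive and $(R_1,R_2)$ is a local diffeomorphism.

These formulas extend smoothly across $x_2=\frac12$. Follow that line as
$x_1\to0$. There $\beta_2=\pi/2-O(x_1)$, with bounded derivatives. As $x_0$
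runs from $0$ to~$x_1$, the angle~$\beta_1$ decreases from
$2\arcsin\sqrt{x_1}$ to~$0$. So for small~$x_1$ there is an $x_0\in(0,x_1)$
with $\beta_1+\beta_2=\pi/2$. By~\eqref{eq:Lambda}, the denominator of~$R_1$
stays bounded, while $\p_1\beta_1\ge1/\sqrt{x_1}$ by~\eqref{eq:beta}. Hence
$R_1\to+\infty$.

There is therefore a point on the line at which $R_1$ is positive and has
nonzero derivative along the line. The function~$R_2$ has a simple zero
along the line, so $(R_1,R_2)$ is a local diffeomorphism at this point.
Decreasing $x_2$ slightly makes $R_2$ positive, as required.

\smallskip\emph{Genus two.}
Keep $\mu_0,\mu_1,\mu_2$. The functions $h,\alpha,b$ are smooth at $q=0$. So
for small $q>0$, the equations $\p_ph=0$ and $\alpha=\pi/2$ have a solution
near the one just found. The last equation of~\eqref{eq:crit} then
defines~$\mu_3$, which has a positive limit as $q\to0$.

By~\eqref{eq:Lambda}, the entry $2\,\p_qb-\mu_3\Lambda'(q)$ of the Jacobian
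tends to $-\infty$, while all other entries converge. For small~$q$, both the
full Jacobian and the $2\times2$ block needed to solve for $(x_0,q)$ are
thus invertible. The two new vertices have neck radii $x_2$, $x_2$ and a
third which is small. By Lemma~\ref{lem:fold}(a) they carry regular,
$\kappa$-invariant triunduloids, which we choose to be exchanged by~$\iota$.
\end{proof}

\subsection{Polygons with tents}
Fix $k\ge3$. Take a regular $k$-gon with a ray at each corner, and a small
concentric $k$-gon whose corners point toward the sides of the large one.
Put two vertices $v_\pm$ on each side of the large polygon. Join both to an
\emph{apex} inside, and join the apex by a \emph{spoke} to the nearest corner
of the small polygon. This graph has $5k$ vertices and $7k$ edges, so its
genus is $2k+1$. We number its types of edges as follows:
\begin{center}
(1) corner to $v_\pm$;\quad (2) $v_+$ to $v_-$;\quad (3) $v_\pm$ to apex;\\
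(4) spoke;\quad (5) side of the small polygon.
\end{center}

The dihedral group of order~$2k$ acts on the graph. Let $C_k$ be its
rotation subgroup. Place the first ray along the $\bi$-axis, and let $\iota$
be the reflection in that axis. Write $\G_m^C$ for the restriction of~$\G_m$
to $C_k$-invariant configurations (with $C_k$-invariant values), together
with one more component: the $\bj$-component of the force of the first end,
as in Theorem~\ref{thm:glue}(a).

\begin{proposition}\label{prop:tent}
There are dihedrally invariant weights for which $\G_\infty^C$ has an odd
saddle.
\end{proposition}
\begin{proof}
In a dihedrally symmetric network, edge~3 leaves the line of edge~2 at an
angle~$\theta$ toward the center, and edge~1 leaves it at an angle~$\eps$
away from the center. Let $f_0$ be the force on a ray, and let
$R=L_5/(2\sin\frac\pi k)$ be the radius of the small polygon. Balancing at
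the vertices means
\begin{gather*}
f_1\sin\eps=f_3\sin\theta,\qquad f_2=f_1\cos\eps-f_3\cos\theta,\\
f_4=2f_3\sin\theta=2f_5\sin\tfrac\pi k,\qquad
f_0=2f_1\sin(\tfrac\pi k+\eps),
\end{gather*}
and the faces close up when
\begin{equation}\label{eq:close}
\begin{gathered}
L_2=2L_3\cos\theta,\\
R+L_4+L_3\sin\theta+L_1\sin\eps
=\cot\tfrac\pi k\,\big(\tfrac12L_2+L_1\cos\eps\big).
\end{gathered}
\end{equation}
The vertices $v_\pm$ lie on the fold when
$\gamma:=\theta-\eps-\beta(x_3,x_1)$ vanishes.

\smallskip\emph{The network.}
Take $\theta=\pi/6$ and $f_3$ small, and determine $f_1$ by $\gamma=0$. As
$f_3\to0$ we have $x_1\to\sin^2\frac\pi{12}$ and $f_1\to\frac1{16}$. Take
$L_1=L_3=1$ and $R$ small. Then \eqref{eq:close} gives positive values of
$L_2$ and~$L_4$, and we set $\mu_j=L_j/\Lambda(f_j)$.

All vertices other than~$v_\pm$ are regular for small~$f_3$. At an apex or on
the small polygon, the forces are small and form a nondegenerate triangle of
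fixed shape, and $x/f\to1$ as $f\to0$. At a corner we need $x_0<2x_1$. This
holds because $f_0\to\frac18\sin\frac\pi k\le\frac{\sqrt3}{16}$, while the
radius $2x_1\to1-\frac{\sqrt3}2$ has the larger force
$\frac{\sqrt3}2\big(1-\frac{\sqrt3}2\big)$. Lemma~\ref{lem:fold} now provides
a dihedrally invariant network.

\smallskip\emph{Reduction to a curve.}
For the moment forget the triunduloids, and regard $\G_\infty^C=0$ as a
system for the positions and balanced forces. If $f_0$ is prescribed, it has
$30$ equations in $30$ unknowns. The usual energy argument for frameworks
under tension (see~\cite{Con}) shows that its linearization is injective.
Indeed, for a solution of the linearized system the forces on the rays are
fixed, so
\begin{align*}
\sum_{e=vv'}\mu_e\big\langle\dot F_{v,e},d\ell(\dot F_{v,e})\big\rangle
&=\sum_{e=vv'}\big\langle\dot F_{v,e},\dot c_{v'}-\dot c_v\big\rangle\\
&=-\sum_v\Big\langle\dot c_v,\sum_{e\ni v}\dot F_{v,e}\Big\rangle=0 .
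\end{align*}
Thus $\dot F=0$. Then $\dot c_v$ is independent of~$v$, and it vanishes by
$C_k$-invariance.

The solutions therefore form a curve parametrized by~$f_0$. By uniqueness
they are all dihedrally symmetric. Restoring the triunduloids adds, by
Lemma~\ref{lem:fold}, two unknowns $s_\pm$ exchanged by~$\iota$ and two
equations $s_\pm^2=\gamma$. If $\gamma$ has nonzero derivative along the
curve, we can eliminate~$f_0$. What remains is $s_+^2-s_-^2=0$, which has an
odd saddle.

\smallskip\emph{The derivative of~$\gamma$.}
Differentiate along the curve, and put
$\lambda_j=\dot L_j/L_j=\dot f_j\Lambda'(f_j)/\Lambda(f_j)$. Since
$(f_1,f_3,\theta)$ determine the solution, we may normalize so that
$\max(|\lambda_1|,|\lambda_3|,|\dot\theta|)=1$.

Let $f_3\to0$. The balancing equations and~\eqref{eq:Lambda} show that
$\dot f_3$, $\dot\eps$ and $\lambda_2-\lambda_1$ tend to zero. So does
$\lambda_4-\lambda_3$, because $f_4=f_3$ at $\theta=\pi/6$. The bound on
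$\Lambda'(cf)$ shows that $\lambda_5$ stays bounded. Differentiating
\eqref{eq:close} now gives
\begin{align*}
\lambda_3-\lambda_1-\dot\theta/\sqrt3&=o(1),\\
\big(L_4+\tfrac12\big)(\lambda_3-\lambda_1)+\tfrac{\sqrt3}2\,\dot\theta
&=O(R)+o(1).
\end{align*}
Hence $\dot\theta$ and $\lambda_3-\lambda_1$ are $O(R)+o(1)$, and
$|\lambda_1|$ is close to~$1$. So $\dot x_1$ stays away from zero, and
$$\dot\gamma=-\p_{x'}\beta\;\dot x_1+O(R)+o(1)$$
is nonzero once $R$ and~$f_3$ are small.
\end{proof}

\section{Proofs of the main theorems}

\begin{nullthm}
On a coplanar CMC surface of genus~$g$, an $L^2$ Jacobi field~$u$ is
determined by the periods of~$\omega_u$. The nullity is at most~$3g$.
\end{nullthm}
\begin{proof}
The first statement is Proposition~\ref{prop:inj}. Because $\omega_u$ decays,
its periods around the ends vanish, so it defines a class in
$H^1(\overline\Sigma;\R^3)$. The involution~$\sigma$ reverses the
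intersection form on $H^1(\overline\Sigma;\R)$, so each of its eigenspaces
has dimension~$g$. By~\eqref{eq:parity}, each of the three components of the
class lies in a prescribed eigenspace.
\end{proof}

\begin{degthm}
For every $g\ge1$ there is a degenerate coplanar CMC surface of genus~$g$.
For $g=1$ and $g=2$ there is one with eight ends.
\end{degthm}
\begin{proof}
For $g=1,2$, apply Theorem~\ref{thm:glue} to the network of
Proposition~\ref{prop:octagon}. By Lemma~\ref{lem:saddle}, for large~$m$ the
map $\G_m^\kappa$ has an odd saddle~$z_m$. Since $\G_m$ is
$\kappa$-equivariant and unchanged by translations, $d\G_m(z_m)$ is not onto.
By Theorem~\ref{thm:glue}(b), the surface $M_{z_m}$ is degenerate.

For $g\ge3$, take a connected cover of degree $g-1$ of the handlebody
bounded by the example of genus two. Each end lifts to $g-1$ copies of
itself. The boundary of the cover is thus an Alexandrov-embedded, coplanar
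CMC surface of genus~$g$ with $8(g-1)$ ends. A nonzero $L^2$ Jacobi field
lifts to it.
\end{proof}

As in~\cite{KMP}, the immersions near a CMC surface~$M$ are described by
their asymptotic data and a decaying graph function. We call $M$ a
\emph{singular point} of $\hM_{g,k}$ if those with $H\equiv1$ do not form a
smooth submanifold near~$M$.

\begin{corollary}\label{cor:sing}
The space $\hM_{1,8}$ has a singular point.
\end{corollary}
\begin{proof}
Suppose the surface $M_{z_m}$ of genus one is not a singular point. The
nearby CMC surfaces invariant under $\sigma$ and~$\kappa$ then form a
submanifold~$S$, being the fixed set of a finite group. By
Theorem~\ref{thm:glue}(b), the tangent space of~$S$ at~$M_z$ lies in the
$\kappa$-invariant part of $\ker d\G_m(z)$. This part is the sum of
$\ker d\G^\kappa_m(z)$ and the translations along~$\bj$.

By Lemma~\ref{lem:saddle}(b), at $z=z_m$ the tangent space is all of it. By
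Lemma~\ref{lem:saddle}(a) and~(c), there are zeros arbitrarily near~$z_m$ at
which its dimension is smaller. So $S$ does not have locally constant
dimension, a contradiction.
\end{proof}

\begin{nonrigthm}
For every $k\ge3$ there is a degenerate coplanar surface
$M\in\hM_{2k+1,k}$ such that $\A$ is not injective on any neighborhood
of~$M$.
\end{nonrigthm}
\begin{proof}
Apply Theorem~\ref{thm:glue} to the network of Proposition~\ref{prop:tent}.
For large~$m$, Lemma~\ref{lem:saddle} gives an odd saddle~$z_m$ of~$\G_m^C$,
and zeros $z\ne\iota z$ arbitrarily near it. Put $M=M_{z_m}$. By
Theorem~\ref{thm:glue}(c), the surfaces $M_z$ and~$M_{\iota z}$ are distinct.
They are mirror images, and both tend to~$M$ as $z\to z_m$.

The ends of~$M_z$ are permuted by~$C_k$, so they all have the same torque
$y\times F$ about the origin. By the balancing formula this torque is zero.
The force of the first end is parallel to~$\bi$, so its axis is the
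$\bi$-axis and its asymptote is preserved by~$\iota$. The other asymptotes
are its images under~$C_k$. It follows that $\A(M_{\iota z})=\A(M_z)$.

Thus $\A$ is not injective on any neighborhood of~$M$, and $M$ is degenerate
by Proposition~\ref{prop:known}(c).
\end{proof}

\end{document}
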